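\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Multi-Party Set Reconciliation by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In multi-party set reconciliation, $n$ parties hold similar sets
$S_1,\ldots,S_n$, and each wants to learn the union. Mitzenmacher and Pagh
showed how to do this with linear combinations of Invertible Bloom Lookup
Tables (IBLTs). If the sets disagree on at most $t$ keys, then tables with $k$
hash functions and more than $(c_k+\epsilon)t$ cells can be decoded except with
probability $O(t^{-k+2}+t/q)$. Here $c_k$ is the peeling threshold and $q$ is
the number of checksum values. Their proof imports its hard step, the sharp
threshold for the 2-core of a random hypergraph.

We give a short, self-contained proof with the same threshold and the same
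error bound. The idea is to write the hash values as a word and rearrange it
injectively, so that a word on which peeling fails tends to become a word with
too many repeated letters in a prefix. One balls-and-bins estimate then covers
cores of all sizes. The proof needs no differential equations, branching
processes or continuous-time processes, and no separate argument for small
cores.
\end{abstract}

\section{Introduction}

Replicas of a data set drift apart, and one would like to repair them at a cost
that depends only on how much they differ. IBLTs achieve this for two replicas.
Mitzenmacher and Pagh~\cite{MP} extended the method to any number of replicas
by treating the tables as vectors over a finite field. Their main result,
Theorem~3 of~\cite{MP}, says that two linear combinations of the parties'
tables suffice to list the keys on which the parties disagree, apart from keys
whose coefficients happen to cancel. Their protocols for relays, trees and
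gossip networks are applications of this theorem.

The proof has three parts. Common keys cancel by linearity. A checksum
recognizes the cells that hold a single key. Finally, repeatedly removing such
keys, which is called \emph{peeling}, empties the table with probability
$1-O(t^{-k+2})$. The first two parts are easy. The third holds all the
difficulty, and it is quoted in~\cite{MP} from Goodrich and
Mitzenmacher~\cite{GM}, who in turn quote its main step.

This paper proves the whole theorem from first principles. Our contribution is
an injection (Lemma~\ref{lem:move}) that replaces the analysis of the peeling
process. It shows that, up to a constant factor, getting stuck with $s$ keys is
no more likely than seeing at least $ks$ balls that are not alone in their bins
when about $ks(t/s)^{1/k}$ balls are thrown into the table. This holds for
every $s$, and its proof computes just one expectation. The constant $c_k$ and
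the exponent $-k+2$ both come out of the resulting bound.

\subsection{Background and Related Work}

The proofs of the peeling bound that we know have two stages. The first follows
the peeling process and shows that it stays near a deterministic limit until
few keys remain. This has been done with differential
equations~\cite{PSW,LMSS,CW,DN}, and with a branching process approximation
followed by a concentration argument~\cite{Molloy}. The second stage excludes
small cores by a union bound. Goodrich and Mitzenmacher~\cite{GM} carry out the
second stage, and refer to~\cite{DN} for an exponentially small error in the
first. Recent analyses of IBLT variants keep this division~\cite{KPW}.

The simplest earlier approach we know, and the closest to ours, is that of
Janson and Luczak~\cite{JL}. They give the half-edges of a configuration model
exponential lifetimes and prove uniform laws of large numbers for the resulting
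death processes. A separate lemma excludes small cores. Their paper treats
graphs and gives failure probability $o(1)$. Walzer~\cite{Walzer} applies the
method to hypergraph peeling, and Kim's related cut-off line
algorithm~\cite{Kim} gives quantitative bounds for hypergraphs.

We owe to this line of work the observation that a peeling step removes one
chosen ball and $k-1$ random ones, so that the balls in heavily loaded cells
can be compared with a random sample of all balls. We turn the observation into
a finite counting inequality. The process then need not be shown to concentrate
around anything: Markov's inequality is enough, and it works equally well for
$s=2$ and for $s$ linear in $t$. Several of the papers above also describe the
core on the other side of the threshold. Reconciliation does not need this, and
we do not prove it.

Our other ingredients are known, and we include their short proofs.
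Lemma~\ref{lem:tail} combines a coupling of Penrose~\cite{Penrose}, used for
concentration by Ghosh and Goldstein~\cite{GG}, with a calculation of Arratia
and Baxendale~\cite{AB}. The cancellation and checksum arguments in
Section~\ref{sec:n} are those of~\cite{MP,GM}, with the adaptivity of the
decoder handled explicitly.

\section{Review: IBLTs over a Finite Field}
\label{sec:review}

We use the model of~\cite{MP}. Let $p$ be a prime, and identify keys with
distinct vectors over $\mathbb{F}_p$. Each key is hashed to a uniformly random
set of $k$ distinct cells out of $m$. It also gets a checksum $H(x)$, uniform
in a set of $q$ vectors over $\mathbb{F}_p$. All these choices are independent,
and the parties' sets and coefficients do not depend on them.

A cell is a triple (\textsf{count}, \textsf{keySum}, \textsf{keyhashSum}). Let
$T_x$ be the table with $(1,x,H(x))$ in the $k$ cells of $x$ and zeros
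elsewhere. The IBLT of the set $S_i$ is $v_i=\sum_{x\in S_i}T_x$, with all
arithmetic modulo $p$.

\paragraph{Listing.}
A cell $(a,y,z)$ \emph{passes} if $a\ne0$, the vector $y/a$ represents a key,
and $z=aH(y/a)$. While some cell passes, the decoder takes one, outputs
$x=y/a$, and subtracts $aT_x$ from the table. It may choose the cell by any
fixed rule that sees only the outcomes of the tests, such as a queue.

\paragraph{The threshold.}
The constant $c_k$ is defined in~\cite{GM} by
\[
c_k^{-1}=\sup\bigl\{a\in(0,1):\ 1-e^{-kax^{k-1}}<x
   \text{ for all }x\in(0,1)\bigr\}.
\]
For example, $c_3\approx1.222$. By continuity, $1-e^{-kx^{k-1}/c_k}\le x$ for
$0<x<1$, and this is trivial for $x\ge1$. Putting $\lambda=kx^{k-1}/c_k$ gives
\begin{equation}\label{eq:ck}
(1-e^{-\lambda})^{k-1}\le c_k\lambda/k\qquad\text{for all }\lambda>0 .
\end{equation}
We fix $k\ge3$, since the error bound is vacuous for smaller $k$, and we fix
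$\epsilon>0$. Implicit constants depend only on $k$ and $\epsilon$.

\section{Peeling by Counting}

Write the cells of $t$ keys in a row, as a word of length $kt$ over the
alphabet $[m]=\{1,\ldots,m\}$, with one block of $k$ letters per key. For now
we let the word be uniformly random, so a letter may appear twice in a block. A
peeling step finds the smallest letter that occurs exactly once, the
\emph{pivot}, and deletes its block. The word that is left when there is no
pivot is the \emph{core}. Note that the pivot depends only on the multiset of
letters, and not on their order.

Call a position of a word \emph{repeated} if its letter also occurs at another
position. Thus every position of the core is repeated. Let $R_\ell$ be the
number of repeated positions in a uniformly random word of length $\ell$.

\subsection{Rearranging the Word}

We take a word apart by peeling it, and then put it together differently. The
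pivots return to the positions they were taken from, but all other deleted
letters go to the end. Only pivots can then push the core away from the front.

\begin{lemma}\label{lem:move}
Let $1\le s\le t$ and $\delta>0$, and put
$\ell=\min\{kt,\lfloor(1+\delta)ks(t/s)^{1/k}\rfloor\}$. For a uniformly random
word of length $kt$,
\[
\Pr[\text{the core has exactly $s$ blocks}]\le(1+1/\delta)\Pr[R_\ell\ge ks].
\]
\end{lemma}

\begin{proof}
Peel a word whose core $C$ has $s$ blocks. When $j>s$ blocks remain, let $a_j$
be the pivot, let $\pi_j\in[kj]$ be its position in the current word, and let
$u_j$ be the other $k-1$ letters of its block, in order. Call
$(C,(a_j,u_j)_{s<j\le t})$ the \emph{record} of the word. Let $\mathcal A$ be
the set of records that arise in this way, and let $\Pi=\prod_{j=s+1}^t[kj]$.
The position $\pi_j$ specifies both a block and a place in that block, so the
record and $\pi\in\Pi$ together determine the word. Hence at most
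$|\mathcal A||\Pi|$ words have a core of $s$ blocks.

Given \emph{any} record in $\mathcal A$ and \emph{any} $\pi\in\Pi$, build a
word of length $kt$ as follows.
\begin{quote}
Start with $C$. For $j=s+1,\ldots,t$, append $u_j$ at the end, and then insert
$a_j$ so that it occupies position $\pi_j$.
\end{quote}
This map from $\mathcal A\times\Pi$ to words is injective. Indeed, after step
$j$ we have the same multiset of letters as the peeling that produced the
record had with $j$ blocks left. So $a_j$ is the smallest letter occurring
exactly once, $\pi_j$ is its position, and $u_j$ consists of the last $k-1$
other letters. Each step can therefore be undone from the word alone.

Now fix the record and choose $\pi$ uniformly. Let $D_j$ be the position, after
step $j$, of the last letter of $C$, so that $D_s=ks$. Step $j$ moves this
letter one place to the right if $\pi_j\le D_{j-1}$, which has conditional
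probability $D_{j-1}/(kj)$, and otherwise does not move it. Therefore
\[
\E D_t=ks\prod_{j=s+1}^t\Bigl(1+\frac1{kj}\Bigr)
\le ks\exp\Bigl(\frac1k\sum_{j=s+1}^t\frac1j\Bigr)\le ks(t/s)^{1/k}.
\]
By Markov's inequality, $D_t\le\ell$ for at least a fraction
$\delta/(1+\delta)$ of all $\pi$. For these $\pi$ the prefix of length $\ell$
contains all of $C$, and so this prefix has at least $ks$ repeated positions.
By injectivity,
\[
\frac{\delta}{1+\delta}\,|\mathcal A||\Pi|\le m^{kt}\Pr[R_\ell\ge ks],
\]
which proves the lemma. \qed
\end{proof}

For example, peeling $245\;123\;564\;321$ removes the pivot $6$ from position
$8$ and then the pivot $4$ from position $2$. With the core underlined, the
rebuilding is
\[
\underline{123321}\ \to\ \underline{1}\,4\,\underline{23321}\,25
\ \to\ \underline{1}\,4\,\underline{23321}\,6\,2554 .
\]

\subsection{Counting Repeated Letters}

It remains to bound the upper tail of $R_\ell$. The following Chernoff-type
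bound is known~\cite{Penrose,GG,AB}.

\begin{lemma}\label{lem:tail}
Let $\ell,m\ge2$ and $r\ge\mu=\E R_\ell$, and put $\rho=\mu/r$. Then
$\Pr[R_\ell\ge r]\le(\rho e^{1-\rho})^{r/2}$.
\end{lemma}

\begin{proof}
We first show that conditioning on position~1 being repeated can be achieved by
changing at most one letter. By symmetry, let the first letter be $1$. Let $B$
count the further $1$s, and let $B'$ have the law of $B$ given $B\ge1$. For all
$b\ge1$,
\[
\Pr[B\ge b]\le\Pr[B'\ge b]\le\Pr[B\ge b-1].
\]
The second inequality holds because, after the first further $1$, another $b-1$
must appear among fewer positions. Generating $B$ and $B'$ as quantiles of the
same uniform variable thus gives $B\le B'\le B+1$. Fill positions
$2,\ldots,\ell$ with independent uniform letters other than $1$, order these
positions at random, and overwrite the first $B$, respectively $B'$, of them
with $1$. This produces the unconditioned and the conditioned word, and they
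differ in at most one letter.

Changing one letter creates at most two repeated positions. Let
$G(z)=\E z^{R_\ell}$. By the symmetry between positions, for $z\ge1$,
\[
zG'(z)=\E[R_\ell z^{R_\ell}]
=\mu\,\E[z^{R_\ell}\mid\text{position 1 is repeated}]\le\mu z^2G(z).
\]
Integrating $G'/G\le\mu z$ from $1$ gives $G(z)\le e^{\mu(z^2-1)/2}$. Now use
$\Pr[R_\ell\ge r]\le z^{-r}G(z)$ with $z^2=1/\rho$. \qed
\end{proof}

\subsection{The Peeling Bound}

We return to keys with $k$ distinct cells. Call a set of keys \emph{peelable}
if, for each nonempty subset $Y$, some cell contains exactly one key of $Y$.

\begin{theorem}\label{thm:peel}
If $m>(c_k+\epsilon)t$, then a fixed set of at most $t$ keys is peelable with
probability $1-O(t^{-k+2})$.
\end{theorem}

\begin{proof}
Adding dummy keys, we may assume that there are exactly $t$ keys. We may also
assume that $t$ is large, so that $m-k\ge(c_k+\epsilon/2)t$. Choose constants
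$\delta>0$ and $0<\theta<1$ with
$\theta^{k-1}=(1+\delta)^kc_k/(c_k+\epsilon/2)$.

Let $2\le s\le t$, take $\ell$ from Lemma~\ref{lem:move}, and put
$\lambda=\ell/(m-1)$. Since $1-1/m\ge e^{-1/(m-1)}$,
\[
\mu=\E R_\ell=\ell\bigl(1-(1-1/m)^{\ell-1}\bigr)\le\ell(1-e^{-\lambda}).
\]
By \eqref{eq:ck} and $\ell^k\le(1+\delta)^kk^ks^{k-1}t$,
\begin{equation}\label{eq:mean}
\mu^{k-1}\le\frac{c_k\ell^k}{k(m-1)}\le(\theta ks)^{k-1}.
\end{equation}
So $\rho=\mu/(ks)$ is at most $\theta$. From $\mu\le\ell\lambda$ we also get
$\rho=O((s/t)^{1-2/k})$. The function $xe^{1-x}$ increases strictly to $1$ on
$[0,1]$, so $\eta=(\theta e^{1-\theta})^{k/2}$ is less than $1$, and
Lemma~\ref{lem:tail} gives
\[
\Pr[R_\ell\ge ks]\le(\rho e^{1-\rho})^{ks/2}\le(e\rho)^k\eta^{s-2}
=O\bigl((s/t)^{k-2}\eta^s\bigr).
\]
Apply Lemma~\ref{lem:move} and sum over $s$. As $\sum_s s^{k-2}\eta^s$
converges, the core of a uniform word has two or more blocks with probability
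$O(t^{-k+2})$.

The IBLT's distribution is obtained by conditioning on each block having
distinct letters. This event has probability at least $(1-k^2/m)^t=\Omega(1)$,
and it rules out a core of one block. So with probability $1-O(t^{-k+2})$ all
keys are peeled. In that case the set is peelable, because the first key of $Y$
to be peeled shares its pivot with no other key of $Y$. \qed
\end{proof}

\section{The $n$-Party Setting}
\label{sec:n}

We can now prove Theorem~3 of~\cite{MP}. The original statement also assumes
that every $\alpha_i$ is nonzero, which is not needed.

\begin{theorem}\label{thm:main}
Let $\Delta=\bigcup_iS_i-\bigcap_iS_i$, let $t\ge|\Delta|$, and let
$m>(c_k+\epsilon)t$. Suppose we are given
\[
L_1=\sum_{i=1}^n\alpha_iv_i,\qquad L_2=\sum_{i=1}^n\beta_iv_i,\qquad
\alpha=\sum_{i=1}^n\alpha_i,\qquad\beta=\sum_{i=1}^n\beta_i\ne0,
\]
with coefficients in $\mathbb{F}_p$. Put $\gamma=-\alpha/\beta$ and
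\[
w_x=\sum_{i:\,x\in S_i}(\alpha_i+\gamma\beta_i),\qquad
X=\Bigl\{x\in\bigcup_iS_i:\ w_x=0\Bigr\}.
\]
Then, with probability $1-O(t^{-k+2}+t/q)$, listing $L_1+\gamma L_2$ outputs
exactly the keys of $\Delta-X$.
\end{theorem}

\begin{proof}
A key common to all sets has $w_x=\alpha+\gamma\beta=0$. Hence
\[
L_1+\gamma L_2=\sum_{x\in\Delta-X}w_xT_x ,
\]
and all the weights in this sum are nonzero.

Consider the \emph{ideal run} of the decoder, in which a cell is declared to
pass exactly when it contains one key of $\Delta-X$ that has not yet been
output, and no other such key. This cell equals $w_x(1,x,H(x))$, so the step
outputs $x$ and removes its term from the sum. By Theorem~\ref{thm:peel}, the
ideal run outputs all of $\Delta-X$ with probability $1-O(t^{-k+2})$.

Fix the cells of all keys. This fixes the steps of the ideal run and leaves $H$
random. A cell that starts with $d$ keys holds at most $d$ different nonempty
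sets of keys during the run, so at most $kt$ such sets $Y$ occur in total. The
real test is always right on cells with zero keys or one key. If $|Y|\ge2$, the
cell passes only if its count $a$ is nonzero, $x_0=a^{-1}\sum_{x\in Y}w_xx$ is
a key, and
\[
\sum_{x\in Y}w_xH(x)=aH(x_0).
\]
Here $a$ and $x_0$ do not depend on $H$. Pick $x\in Y$ other than $x_0$. Given
all other checksums, at most one value of $H(x)$ satisfies the equation, so it
holds with probability at most $1/q$. Thus, with probability at least $1-kt/q$,
the real test agrees with the ideal one on every cell throughout the ideal run.
The two runs then coincide, by induction on the steps. \qed
\end{proof}

In the basic application, party $j$ learns $L_1=\sum_iv_i$ and takes $L_2=v_j$,
so that $\gamma=-n$. A key held by exactly $r$ parties, with $0<r<n$, has
weight $r$ or $r-n$. If $p\ge n$, neither is zero, and the party recovers all
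of $\Delta$. The tree and gossip protocols of~\cite{MP} can use
Theorem~\ref{thm:main} without change.

\subsection{Extension to Subtables}

The proof of the main theorem is complete. We add that the method also covers a
variant mentioned in~\cite{MP}, where each key gets one uniform cell in each of
$k$ subtables of size $m/k$. Only Theorem~\ref{thm:peel} has to be checked.

The hash values now form $k$ rows of length $t$ over disjoint alphabets, and a
peeling step deletes a column $\pi_j\in[j]$. To rebuild, insert the pivot at
position $\pi_j$ of its row, and append each other letter to its own row. This
is injective for the same reason as before. Fix a record, and let $D^{(i)}$ be
the final position of the last core letter in row $i$. The record determines
the row of each pivot, so
\[
\prod_{i=1}^k\E D^{(i)}=s^k\prod_{j=s+1}^t(1+1/j)\le s^{k-1}t .
\]
Hence every record has a row with $\E D^{(i)}\le s(t/s)^{1/k}$. By a union
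bound over the rows, the core has $s$ columns with probability at most
$k(1+1/\delta)\Pr[R_\ell\ge s]$, where now the alphabet has size $m/k$ and
$\ell=\min\{t,\lfloor(1+\delta)s(t/s)^{1/k}\rfloor\}$.

With $\lambda=k\ell/(m-k)$, inequality \eqref{eq:mean} becomes
$\mu^{k-1}\le c_k\ell^k/(m-k)\le(\theta s)^{k-1}$. So $\rho=\mu/s$ satisfies
the same two bounds as before. For $s\ge2k$, Lemma~\ref{lem:tail} gives
$\Pr[R_\ell\ge s]\le(e\rho)^k(\theta e^{1-\theta})^{s/2-k}$, and these terms
sum to $O(t^{-k+2})$. A core of one column is impossible. For $2\le s<2k$, a
core of $s$ columns uses at most $s/2$ letters in each row, and such columns
exist with probability $O(t^sm^{-ks/2})=O(t^{-k+2})$.

\section{Conclusion}

The guarantee for multi-party reconciliation, including its sharp constant,
follows from linearity, one injection and one balls-and-bins bound. The
injection uses only that the pivot is determined by the multiset of remaining
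letters. It would be interesting to find an equally short argument for
irregular IBLTs, where the blocks have different lengths.

\end{document}
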